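\documentclass[11pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\begin{document}

\title{Balanced carries and a telescoping sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When an even number $n$ of random integers are added in an odd base $b$ with balanced digits, the carries form a Markov chain. Diaconis and Fulman showed that its eigenvalues are $1,1/b,\ldots,1/b^n$ and found all of its left and right eigenvectors. We give a short proof which never computes a transition probability. The left eigenvectors come from one telescoping sum, and the right eigenvectors from locating the zeros of a product. The formula for the transition matrix, where earlier proofs begin, follows as a corollary.
\end{abstract}

\maketitle

\section{Introduction} \label{intro}

This paper gives a short way to diagonalize the Markov chain of balanced carries. We first recall the chain. In an odd base $b$, every integer can be written with the digits $0,\pm1,\ldots,\pm(b-1)/2$, and addition proceeds column by column. For instance, with $b=3$ and $\overline{1}=-1$, the sum $35+11=46$ reads
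\[
\begin{array}{lccccc}
\text{carries} & 1 & 1 & 0 & \overline{1} & 0\\[3pt]
 & & 1 & 1 & 0 & \overline{1}\\
 & & 0 & 1 & 1 & \overline{1}\\ \hline
\rule{0pt}{12pt} & 1 & \overline{1} & \overline{1} & 0 & 1
\end{array}
\]
If an even number $n$ of integers with independent uniform digits are added, the carries form a Markov chain on $\{-n/2,\ldots,n/2\}$. Call its transition matrix $K$. The main result of Diaconis and Fulman \cite[Theorems 3.1 and 4.1]{DF} is that $K$ has eigenvalues $1,1/b,\ldots,1/b^n$, with explicit left and right eigenvectors that do not depend on $b$. These are the Foulkes characters and the Eulerian idempotents of the hyperoctahedral group. Theorems \ref{left} and \ref{right} below give the full result, with the same formulas and normalizations.

We now review the earlier proofs. The model is Holte's study \cite{Ho} of the ``amazing matrix'' for ordinary digits. One writes the entries of the matrix as alternating sums of binomial coefficients, checks the left eigenvectors against these sums with generating functions, and inverts the matrix of left eigenvectors by a further binomial identity. This is the route of \cite{DF}. Nakano and Sadahiro \cite{NS1} obtained the left eigenvectors in this way for any set of consecutive digits, and treated the right eigenvectors in \cite{NS2}. The simplest earlier proof we know of that covers balanced digits is their later one \cite[Section 3.1]{NS3}. It starts from a formula for the entries, and uses the additional fact that $N$ steps in base $b$ have the same law as one step in base $b^N$. For ordinary digits, Novelli and Thibon \cite{NT} work in the Eulerian algebra, relying on the equivalence of carries and shuffling, and Moj \cite{Mo} checks the left eigenvectors using the entries and Worpitzky's identity.

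The proof below needs neither a formula for the entries nor a description of the powers of $K$, and it uses no generating functions. It rests on two facts. Summing a difference of step $1$ over the digits gives a difference of step $b$, and $n+1$ differences annihilate a polynomial of degree at most $n$. The first fact shows that $K$, acting on $(n+1)$st differences, simply rescales the function being differenced. Homogeneous functions therefore give eigenvectors.

The ingredients are classical. Closest in spirit is the work of Brenti and Welker \cite{BW}, who diagonalize the map that keeps every $b$th coefficient of a series $h(t)/(1-t)^d$. The matrix of that map was matched with Holte's in \cite{DF1}; see also \cite{F}. In that language our telescoping sum is $(1+t+\cdots+t^{b-1})(1-t)=1-t^b$, which also underlies the formula for the entries. Differences of truncated powers are Schoenberg's B-splines \cite{Sc}, the telescoping sum is the usual source of their two-scale relation, and the products in Theorem \ref{right} are those of Marsden's identity \cite{Ma}. Wang, Xu and Xu \cite{WXX} applied the two-scale relation to Eulerian numbers. Our contribution is to apply the telescoping sum directly to the equation that defines a carry. None of the works just cited is used in the proof.

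The paper is arranged as follows. Section \ref{amazing} defines $K$ and describes its action on differences. Section \ref{lefteig} finds the eigenvalues and left eigenvectors. Section \ref{righteig} finds the right eigenvectors, which completes the proof, and then recovers the entries of $K$ and the stationary distribution. Section \ref{other} shows that the same argument handles other digit sets. We do not discuss the separate results of \cite{DF} on carries down a column.

\section{The amazing matrix and differences} \label{amazing}

Until Section \ref{other}, $b\geq 3$ is odd, $n\geq 2$ is even, and
\[ D=\{0,\pm1,\ldots,\pm(b-1)/2\}, \qquad S=\{-n/2,\ldots,n/2\}. \]
Suppose a column has digits $d_1,\ldots,d_n$ and receives the carry $i\in S$. The digit $d_0\in D$ written underneath and the next carry $k$ are determined by
\begin{equation} \label{carry}
i+d_1+\cdots+d_n=bk+d_0.
\end{equation}
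Here $|bk|\leq n/2+(n+1)(b-1)/2<b(n+1)/2$, so $k\in S$. Since $D=-D$, we may change the signs of $d_1,\ldots,d_n$, and the definition of $K$ becomes
\begin{equation} \label{def}
b^nK(i,k)=\#\{(d_0,\ldots,d_n)\in D^{n+1} : i=bk+d_0+\cdots+d_n\}.
\end{equation}

For a function $f$ on the real line, put
\[ \Delta_hf(y)=f(y+h/2)-f(y-h/2), \qquad \Delta=\Delta_1. \]
By the binomial theorem,
\begin{equation} \label{diff}
\Delta_h^{n+1}f(y)=\sum_{r=0}^{n+1}(-1)^r\binom{n+1}{r}f\Big(y+h\Big(\frac{n+1}{2}-r\Big)\Big).
\end{equation}
So for an integer $k$, the number $\Delta^{n+1}f(k)$ involves only the values of $f$ at the $n+2$ half-integers from $k-(n+1)/2$ to $k+(n+1)/2$. We call these points the \emph{window} at $k$. Because $\Delta$ lowers degrees, $\Delta^{n+1}f(k)=0$ whenever $f$ agrees on this window with a polynomial of degree at most $n$. Note also that $k\in S$ exactly when the window at $k$ has points on both sides of $0$.

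\begin{lemma} \label{tele}
If $\Delta^{n+1}f$ vanishes at all integers outside $S$, then for $k\in S$,
\[ b^n\sum_{i\in S}\Delta^{n+1}f(i)\,K(i,k)=\Delta_b^{n+1}f(bk). \]
\end{lemma}

\begin{proof}
By \eqref{def} and the hypothesis, the left side equals
\[ \sum_{d_0,\ldots,d_n\in D}\Delta^{n+1}f(bk+d_0+\cdots+d_n). \]
For any function $g$, a sum over one digit telescopes:
\[ \sum_{d\in D}\Delta g(y+d)=g(y+b/2)-g(y-b/2)=\Delta_bg(y). \]
Differences and translations commute, so each of the $n+1$ sums turns one $\Delta$ into $\Delta_b$.
\end{proof}

\section{Left eigenvectors of the balanced carries matrix} \label{lefteig}

This section applies Lemma \ref{tele} to powers that are cut off at $0$. For $0\leq j\leq n$, let
\[ f_j(y)=\begin{cases}(2y)^{n-j} & \text{if } y>0,\\ 0 & \text{if } y\leq 0.\end{cases} \]

\begin{theorem} \label{left}
The eigenvalues of $K$ are $1,1/b,\ldots,1/b^n$. A left eigenvector for $1/b^j$ is
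\[ v_j[i]=\sum_{r=0}^{i+n/2}(-1)^r\binom{n+1}{r}(n+2i-2r+1)^{n-j}, \qquad i\in S. \]
\end{theorem}

For instance, take $n=2$. At $y=-\frac52,-\frac32,\ldots,\frac52$ the function $f_0$ has values $0,0,0,1,9,25$, whose third differences are $v_0=(1,6,1)$. In the same way $0,0,0,1,3,5$ gives $v_1=(1,0,-1)$, and $0,0,0,1,1,1$ gives $v_2=(1,-2,1)$.

\begin{proof}
By \eqref{diff}, $v_j[i]=\Delta^{n+1}f_j(i)$. This difference vanishes at integers outside $S$, since $f_j$ is a polynomial of degree at most $n$ on each side of $0$. Now Lemma \ref{tele}, formula \eqref{diff} and the relation $f_j(by)=b^{n-j}f_j(y)$ give
\[ b^n\sum_{i\in S}v_j[i]K(i,k)=\Delta_b^{n+1}f_j(bk)=b^{n-j}v_j[k]. \]
Each $v_j$ is nonzero, as $v_j[-n/2]=1$. Since $K$ has size $n+1$, there are no other eigenvalues.
\end{proof}

{\it Remark:} Miller \cite{Mi1}, \cite[Section 3]{Mi2} showed that the Foulkes characters $\phi_0,\ldots,\phi_n$ of the hyperoctahedral group $B_n$ satisfy
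\[ \phi_s(w)=\sum_{r=0}^{s}(-1)^r\binom{n+1}{r}(2s-2r+1)^{\dim\ker(w-1)}. \]
Hence $v_j[i]=\phi_{i+n/2}(w)$ when $w$ has a fixed space of dimension $n-j$, as observed in \cite{DF}. The recurrence for these numbers in \cite[Proposition 3.2]{DF} amounts to $\Delta^{n+1}=\Delta\,\Delta^n$.

\section{Right eigenvectors of the balanced carries matrix} \label{righteig}

This section inverts the matrix $V$ with rows $v_0,\ldots,v_n$. To do so, we exhibit a combination of $f_0,\ldots,f_n$ whose $(n+1)$st difference is nonzero at just one state.

\begin{theorem} \label{right}
For $i\in S$, define numbers $u_j[i]$ by
\[ P_i(x)=\prod_{t=1}^{n}(x-n-2i+2t-1)=\sum_{j=0}^{n}u_j[i]\,x^{n-j}. \]
Then $u_j$ is a right eigenvector of $K$ for the eigenvalue $1/b^j$. The matrix $U$ with columns $u_0,\ldots,u_n$ satisfies $UV=2^nn!\,I$.
\end{theorem}

For $n=2$ the polynomials $P_{-1},P_0,P_1$ are $x^2+4x+3$, $x^2-1$ and $x^2-4x+3$, and indeed
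\[
\begin{pmatrix}1&4&3\\1&0&-1\\1&-4&3\end{pmatrix}
\begin{pmatrix}1&6&1\\1&0&-1\\1&-2&1\end{pmatrix}=8I.
\]

\begin{proof}
Fix $i\in S$ and let $g=\sum_ju_j[i]f_j$, so that $(UV)(i,k)=\Delta^{n+1}g(k)$. The window at $i$ has endpoints $\beta=i-(n+1)/2<0$ and $\alpha=i+(n+1)/2>0$. The polynomial
\[ P_i(2y)=2^n(y-\alpha+1)(y-\alpha+2)\cdots(y-\alpha+n) \]
vanishes at every half-integer strictly between them. Since $g(y)$ is $0$ for $y\leq0$ and $P_i(2y)$ for $y>0$, it follows that on half-integers
\begin{equation} \label{two}
g(y)=0 \ \text{ for } y<\alpha, \qquad g(y)=P_i(2y) \ \text{ for } y>\beta.
\end{equation}
If $k<i$, the window at $k$ lies below $\alpha$, and if $k>i$, it lies above $\beta$. In both cases $\Delta^{n+1}g(k)=0$. If $k=i$, the only nonzero term in \eqref{diff} is $g(\alpha)=2^nn!$. Thus $UV=2^nn!\,I$.

Theorem \ref{left} says that $VK=\Lambda V$, where $\Lambda=\mathrm{diag}(1,1/b,\ldots,1/b^n)$. Multiplying by $U$ on both sides gives $KU=U\Lambda$.
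\end{proof}

The diagonalization is now complete. The entries of $K$ \cite[Theorem 2.1]{DF} and the limit law \cite[Theorem 3.3]{DF} follow easily.

\begin{cor} \label{entries}
Let $i,k\in S$ and $M=kb+(n+1)(b-1)/2-i$.
\begin{enumerate}
\item The number $b^nK(i,k)$ is the coefficient of $x^M$ in $(1+x+\cdots+x^{b-1})^{n+1}$, and it equals
\[ \sum_{0\leq r\leq M/b}(-1)^r\binom{n+1}{r}\binom{n+M-rb}{n}. \]
\item $\lim_{m\to\infty}K^m(i,k)=v_0[k]/(2^nn!)$.
\item If $K_b$ denotes the matrix for base $b$, then $K_aK_b=K_{ab}$ for odd $a,b\geq3$.
\end{enumerate}
\end{cor}

\begin{proof}
The first expression in part 1 is \eqref{def} with each $d_t$ replaced by $(b-1)/2-d_t$. For the second, apply Lemma \ref{tele} to the function $g$ above to get
\[ 2^nn!\,b^nK(i,k)=\Delta_b^{n+1}g(bk). \]
The points occurring in \eqref{diff} are the half-integers $\alpha+M-rb$. By \eqref{two}, the value of $g$ there is $2^nn!\binom{n+M-rb}{n}$ if $rb\leq M$, and $0$ otherwise. Parts 2 and 3 follow from $K=V^{-1}\Lambda V=U\Lambda V/(2^nn!)$, since $u_0$ is identically $1$ and $V$ does not involve $b$.
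\end{proof}

{\it Remarks:}
\begin{enumerate}
\item The number of signed permutations of $n$ letters with $s$ descents is $\sum_{r=0}^s(-1)^r\binom{n+1}{r}(2s-2r+1)^n$; see \cite[Corollary 4.6]{DF1}. This is $v_0[s-n/2]$, so the limit in part 2 is the centered descent distribution of $B_n$.

\item The Eulerian idempotents $E_{n,m}$ of Bergeron and Bergeron \cite{BB} are given by
\[ \sum_m E_{n,m}x^m=\frac{1}{2^nn!}\sum_{w\in B_n}\ \prod_{t=1}^n\big(x-2d(w)+2t-1\big)\,w, \]
where $d(w)$ counts descents in their convention. When $d(w)=i+n/2$ the product is $P_i(x)$. So $u_j[i]/(2^nn!)$ is the coefficient of such a $w$ in $E_{n,n-j}$, which is the connection made in \cite{DF}.
\end{enumerate}

\section{Carries for other digit sets} \label{other}

This section repeats the argument for any $n\geq1$, any base $b\geq2$, and any digit set $\{a,\ldots,a+b-1\}$ containing $0$. The eigenvectors in this generality are due to Nakano and Sadahiro \cite{NS1}, \cite{NS2}. Set
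\[ c=1-\frac{(n-1)a}{b-1}, \qquad S=\{i\in\mathbb{Z}: 0<i+c\leq n+1\}. \]
The set $S$ has $n+1$ elements, one of which is $0$.

\begin{theorem} \label{general}
The carries stay in $S$. For $0\leq j\leq n$, their transition matrix $K$ on $S$ has the eigenvalue $1/b^j$, with left eigenvector
\[ v_j[i]=\sum_{0\leq r<i+c}(-1)^r\binom{n+1}{r}(i+c-r)^{n-j} \]
and right eigenvector $u_j$ defined by $\prod_{t=1}^n(y-i-c+t)=\sum_ju_j[i]\,y^{n-j}$.
\end{theorem}

\begin{proof}
Put $e_0=a+b-1-d_0$, and $e_t=d_t-a$ for $t\geq1$. These range over $\{0,\ldots,b-1\}$, and \eqref{carry} becomes
\begin{equation} \label{shift}
b(k+c)=(i+c)+e_0+\cdots+e_n.
\end{equation}
In particular $i\in S$ implies $k\in S$. Let $\nabla_hf(y)=f(y)-f(y-h)$, and now let $f_j(y)$ be $y^{n-j}$ for $y>0$ and $0$ otherwise. Then $v_j[i]=\nabla_1^{n+1}f_j(i+c)$. The window at $i$ runs from $i+c-n-1$ to $i+c$. It meets both $y\leq0$ and $y>0$ exactly when $i\in S$, so this difference vanishes for all other integers $i$. By \eqref{shift} and the telescoping sum $\sum_{e=0}^{b-1}\nabla_1f(y-e)=\nabla_bf(y)$,
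\[ b^n\sum_{i\in S}v_j[i]K(i,k)=\nabla_b^{n+1}f_j\big(b(k+c)\big)=b^{n-j}v_j[k]. \]
The product defining $u_j[i]$ vanishes at the $n$ inner points of the window at $i$ and equals $n!$ at its right endpoint. The three cases in the proof of Theorem \ref{right} therefore give $UV=n!\,I$, and hence $KU=U\Lambda$.
\end{proof}

{\it Remark:} If $c$ is an integer, \eqref{shift} shows that the largest state can be entered only from itself. The vectors $v_0,\ldots,v_{n-1}$ vanish at that state, since for $j<n$ the function $f_j$ is a polynomial on $y\geq0$. Deleting the state leaves a chain with eigenvalues $1,\ldots,1/b^{n-1}$, whose eigenvectors are the restrictions of $v_j$ and $u_j$ for $j<n$. This covers Holte's theorem ($a=0$) and balanced carries with $n$ odd.

\end{document}
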